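\documentclass[a4paper,english]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[top=3cm, bottom=3cm, left=3.3cm, right=3.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Stat}{\mathcal{S}_{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Non-homogeneous limit laws for random processes\\ on finite-volume spaces}
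\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X=G/\Lambda$ be the quotient of a connected real Lie group by a lattice, and $\Gamma\subseteq G$ a countable non-central subgroup whose adjoint Zariski closure is connected, semisimple and has no compact factor. We construct a symmetric probability measure $\mu$ on $\Gamma$, with full support and finite entropy, which has a non-invariant stationary measure on $X$. The measure classification of Benoist-Quint is therefore false without a moment assumption. When $G$ is simple with trivial centre and $\Gamma$ is Zariski dense, we can arrange that copies of the Poisson boundary are dense among the stationary measures on $X$, that every stationary action of $\Gamma$ is a factor of a stationary measure on $X$, and that every stationary measure is the limit of $\mu^n*\delta_x$ for a dense set of points $x$. For affine walks on the $2$-torus, we give a counterexample with finite moments of all orders $p<1/3$.
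\end{abstract}

\section{Introduction}

A random walk provides a way to average over the orbits of a non-amenable group, and one would like to know which measures occur as limits of these averages. On a finite-volume homogeneous space, the theory of Benoist-Quint answers that the limits are algebraic. All versions of this answer assume that large jumps are rare enough. We show that some assumption of this kind is necessary, and that without it the limits can be as complicated as an arbitrary stationary action. We start with what is known.

Throughout, $\Lambda$ is a lattice in a real Lie group $G$ with Lie algebra $\mathfrak g$, and $m$ is the invariant probability measure on $X=G/\Lambda$. We consider subgroups $\Gamma\subseteq G$ with the following property.

\begin{itemize}
\item[$(\mathbf H)$] The Zariski closure of $\Ad\Gamma$ in $\GL(\mathfrak g)$ is a Zariski connected semisimple group without compact factor.
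\end{itemize}

\begin{definition*}
Let $\mu$ be a probability measure on $G$ whose support generates $\Gamma$. It has a \emph{finite moment of order $p$} if $\int(\log\norm{\Ad g})^p\,d\mu(g)<\infty$. A probability measure $\nu$ on a $\Gamma$-space is \emph{stationary} if $\mu*\nu=\nu$, and \emph{ergodic} if the $\Gamma$-invariant Borel sets have measure $0$ or $1$. A probability measure on $X$ is \emph{homogeneous} if it is carried by one closed orbit of its stabilizer in $G$. We write $\Stat$ for the set of stationary probability measures on $X$, with the weak-$*$ topology defined by bounded continuous functions.
\end{definition*}

The central result is due to Benoist-Quint for compactly supported $\mu$, and to Eskin-Lindenstrauss in the form below. It says in particular that the action is \emph{stiff} in the sense of Furstenberg \cite{Fur}: stationary measures are invariant.

\begin{theorem*}[\cite{BQI,BQII,EL}]
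Assume that $\Gamma$ satisfies $(\mathbf H)$ and that $\mu$ has a finite first moment. Then every ergodic $\nu\in\Stat$ is $\Gamma$-invariant and homogeneous.
\end{theorem*}

Benoist-Quint, B\'enard-de Saxc\'e and B\'enard derived from it the behaviour of the walk for every starting point.

\begin{theorem*}[\cite{BQIII,BdS,Ben}]
Under the same assumptions, for every $x\in X$, the Ces\`aro averages of $\mu^n*\delta_x$ converge to a homogeneous measure. The sequence $\mu^n*\delta_x$ itself converges if $\mu$ is aperiodic and two of its convolution powers are not mutually singular, for instance if $\mu(e)>0$.
\end{theorem*}

For Zariski dense walks with an exponential moment on simple groups, B\'enard-He \cite{BH} have since removed the last condition.

The problem of relaxing the compact support assumption was raised by Benoist-Quint \cite[Question 2]{BQTakagi}, and the results above solve it under a first moment. One may hope that no condition is needed at all, since the corresponding description of orbit closures does not involve $\mu$. The only negative result we know of is due to P\'eneau-Sert \cite{PS}, who construct heavy-tailed walks on $\SL_d(\R)/\SL_d(\Z)$ whose mass escapes to infinity. That phenomenon takes place in the cusp. It leaves open the classification of stationary probability measures, and it cannot occur when $X$ is compact.

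We prove that both theorems fail without a moment assumption, whether or not $X$ is compact. Two more notions are needed, for a countable group $\Gamma$ and a measure $\mu$ of full support. A stationary space $(X,\nu)$ \emph{is the Poisson boundary} if the map sending $f$ to the function $g\mapsto\int f(gx)\,d\nu(x)$ is an isometry from $L^\infty(\nu)$ onto the space of bounded functions $F$ on $\Gamma$ that are harmonic, meaning $F(g)=\sum_h\mu(h)F(gh)$. A standard Borel $\Gamma$-space $Y$ with a stationary probability measure $\eta$ is a \emph{factor} of $(X,\nu)$ if some Borel map $X\to Y$, equivariant $\nu$-almost everywhere, sends $\nu$ to $\eta$.

\begin{theorem}[Failure of rigidity]\label{TH}
Let $G$ be a connected semisimple real Lie group with trivial centre and no compact factor, $\Lambda\subseteq G$ an irreducible lattice, and $\Gamma\subseteq G$ a non-trivial countable subgroup with trivial centre satisfying $(\mathbf H)$. Let $\mu_0$ be a probability measure on $\Gamma$ charging every element, and let $\eps\in(0,1)$. There exist $h_1,h_2,\dots\in\Gamma$ such that the measure
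\begin{equation}\label{mu}
\mu=(1-\eps)\mu_0+\eps\sum_{k\geq1}\frac{\delta_{h_k}+\delta_{h_k^{-1}}}{2k(k+1)}
\end{equation}
has the following properties.
\begin{itemize}
\item[(i)] The measures $\nu\in\Stat$ that are ergodic, are not $\Gamma$-invariant, and for which $(X,\nu)$ is the Poisson boundary, form a dense subset of $\Stat$.
\item[(ii)] For every $\nu\in\Stat$, there is a dense set of points $x\in X$ such that $\mu^n*\delta_x\to\nu$.
\item[(iii)] Every standard Borel $\Gamma$-space with a stationary probability measure is a factor of $(X,\nu)$ for some $\nu\in\Stat$.
\item[(iv)] Some ergodic $\nu\in\Stat$ is not $\Gamma$-invariant and vanishes on all Borel sets of Hausdorff dimension less than $\dim X$.
\end{itemize}
\end{theorem}

In particular, the theorem applies to every countable Zariski dense subgroup of $G$. If $\mu_0$ is symmetric or has finite entropy, the same is true of $\mu$. The non-invariant measures above are not homogeneous, because a homogeneous measure is determined by its support and the support of a stationary measure is $\Gamma$-invariant.

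When $X$ is compact, (i) shows that the extreme points of $\Stat$ are dense, so that $\Stat$ is the Poulsen simplex \cite{LOS}, as it is for shift spaces \cite{BHT}. Since $\mu(e)>0$, all limit points of $\mu^n*\delta_x$ are stationary by \cite[Corollary 3]{Ben}, and (ii) says that a limiting probability measure obeys no other constraint. With Baire's theorem, (ii) also implies that for a residual set of points $x$, the sequence $\mu^n*\delta_x$ and its Ces\`aro averages accumulate on the whole of $\Stat$. Item (iii) covers all probability measure preserving actions of $\Gamma$. Item (iv) shows that a lower bound on the dimension does not restore rigidity.

As a consequence, we can decide for every connected $G$ whether stiffness holds for all measures.

\begin{corollary}\label{COR}
Let $G$ be a connected real Lie group, $\Lambda\subseteq G$ a lattice, and $\Gamma\subseteq G$ a countable subgroup satisfying $(\mathbf H)$. Unless $\Gamma$ is central in $G$, it carries a symmetric probability measure $\mu$, with full support and finite entropy, such that some $\nu\in\Stat$ is not $\Gamma$-invariant.
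\end{corollary}

The exception is necessary, since actions of abelian groups are stiff by the Choquet-Deny theorem.

The proof of Theorem \ref{TH} gives no bound on the size of the $h_k$. Our second construction shows that a moment of small positive order is not enough either. It takes place on $\T^2=G/\Lambda$, where $G=\SL_2(\Z)\ltimes\R^2$ and $\Lambda=\SL_2(\Z)\ltimes\Z^2$. This is the setting of affine walks on the torus, for which we refer to \cite{BQIII,HLL}.

\begin{theorem}[Polynomial tails]\label{TORUS}
There exist an irrational number $\theta$ and a symmetric probability measure $\mu$ generating $\Gamma=\SL_2(\Z)\ltimes\theta\Z^2$, with $\mu(e)>0$ and with finite moments of all orders $p<1/3$, such that $\mu^n*\delta_0$ converges to an ergodic stationary probability measure on $\T^2$ which is not $\Gamma$-invariant.
\end{theorem}

Here $\Ad\Gamma=\SL_2(\Z)$, so $(\mathbf H)$ holds, and the orbit of $0$ is dense. We do not know what happens for $1/3\leq p<1$, nor whether there are counterexamples with a moment of positive order when $G$ is semisimple.

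The idea of Theorem \ref{TH} is the following. The weights in (\ref{mu}) ensure that the largest jump $h$ made up to a given time is eventually unique. By Mozes' multiple mixing theorem \cite{Moz}, the points $hwx$, where $w$ ranges over all the likely histories before this jump, behave as independent functions of $x$. They can thus be prescribed freely, and for instance be gathered in one small ball, which makes the walk forget $w$. The use of unique records comes from the work of Frisch-Hartman-Tamuz-Vahidi Ferdowsi \cite{FHTV} on Choquet-Deny groups, and the identification of a Poisson boundary through the positions at record times comes from Erschler-Kaimanovich \cite{EK}. See \cite{CF,CGS} for other constructions of boundaries by this method. In Theorem \ref{TORUS}, the largest scale of jumps is repeated many times, and mixing is replaced by an arithmetic argument.

\section{Proof of Theorem \ref{TH}}

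Let $G$ and $\Lambda$ be as in Theorem \ref{TH}. The action of $G$ on $(X,m)$ is mixing by the Howe-Moore theorem. By Mozes' theorem \cite{Moz}, it is mixing of all orders: if $g_{0,n},\dots,g_{r,n}\in G$ satisfy $g_{i,n}g_{j,n}^{-1}\to\infty$ for $i\neq j$, then $\int\prod_if_i(g_{i,n}x)\,dm(x)\to\prod_im(f_i)$ for all bounded Borel functions $f_i$.

\begin{lemma}[Independence]\label{mix}
Let $\Gamma\subseteq G$ be a non-trivial subgroup satisfying $(\mathbf H)$, and $W\subseteq\Gamma$ a finite set whose elements are distinct modulo the centre of $\Gamma$. There is a sequence $(a_n)$ in $\Gamma$ such that, for all bounded Borel functions $f$ and $f_{s,w}$ on $X$,
\begin{equation}\label{indep}
\int_Xf(x)\prod_{s=\pm1,\,w\in W}f_{s,w}(a_n^swx)\,dm(x)\ \longrightarrow\ m(f)\prod_{s=\pm1,\,w\in W}m(f_{s,w}).
\end{equation}
\end{lemma}

\begin{proof}
By Mozes' theorem, it suffices to have $a_n\to\infty$ and, for every $u=ww'^{-1}$ with $w,w'\in W$,
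$$a_nua_n\to\infty,\qquad\text{and}\qquad a_nua_n^{-1}\to\infty,\quad a_n^{-1}ua_n\to\infty\quad\text{if }w\neq w'.$$
Identify $G$ with $\Ad G$. Let $H$ be the Zariski closure of $\Gamma$, acting on the simple ideals $\mathfrak h_i$ of its Lie algebra. The group $\Gamma$ contains a loxodromic element $\gamma$ of $H$ \cite{BL}. As there is no compact factor, its spectral radius $\lambda_i$ on each $\mathfrak h_i$ is larger than $1$. Write $\mathfrak h_i=V_i^+\oplus V_i$ for the $\gamma$-invariant splitting in which $V_i^+$ corresponds to the eigenvalues of modulus $\lambda_i$. We have $V_i\neq0$ because the determinant is $1$. We look for $a_n$ of the form $c\gamma^nc'$ with $c,c'\in\Gamma$. Then $a_n\to\infty$. Since $H\times H$ is irreducible, it is enough to check that each of the other requirements holds for $(c,c')$ in a non-empty Zariski open subset of $H\times H$.

Set $v=c'uc$. The condition $vV_1^+\not\subseteq V_1$ is Zariski open, and holds if $v=e$. If $\pi$ is the projection of $\mathfrak h_1$ onto $V_1^+$ along $V_1$, it gives
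$$0\neq\pi v\pi=(\gamma^{-n}\pi)(\gamma^nv\gamma^n)(\gamma^{-n}\pi).$$
As $\gamma^{-n}\pi\to0$, we get $\gamma^nv\gamma^n\to\infty$, whence $a_nua_n\to\infty$.

Now let $w\neq w'$. Then $u$ is not central in $H$, so it acts non-trivially on some $\mathfrak h_i$. Set $v=c'uc'^{-1}$. If there is $y\in V_i$ with $vy\notin V_i$, then $\norm{\gamma^nvy}/\norm{\gamma^ny}\to\infty$, whence $\gamma^nv\gamma^{-n}\to\infty$ and $a_nua_n^{-1}\to\infty$. This is a Zariski open condition on $c'$. If it never held, $u$ would belong to the closed normal subgroup $N$ of elements preserving all the $H$-translates of $V_i$. As $V_i$ is not an ideal of $\mathfrak h_i$, the Lie algebra $\mathfrak n$ of $N$ does not contain $\mathfrak h_i$. We would get $uy-y\in\mathfrak n\cap\mathfrak h_i=0$ for all $y\in\mathfrak h_i$, a contradiction. The same argument with $\gamma^{-1}$ and $c^{-1}uc$ deals with $a_n^{-1}ua_n$.
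\end{proof}

Equip $X$ with the distance induced by a right-invariant Riemannian metric on $G$, and fix a point $o\in X$.

\medskip
\noindent{\bf Remark}. Outside the proof of (iv), we shall only use the following facts. The metric space $X$ has compact closed balls and no isolated point, $m$ has full support, $\Gamma$ is a non-trivial countable group acting by homeomorphisms, and every finite $W\subseteq\Gamma$ admits a sequence satisfying (\ref{indep}).

\medskip
We next describe the random walk driven by a measure of the form (\ref{mu}). A \emph{letter} is an element of $\Gamma$ marked with an integer $\ell\geq0$, its \emph{level}. To draw a letter, choose $\ell$ so that $\ell\geq k$ with probability $\eps/k$ for every $k\geq1$. Then choose the element with law $\mu_0$ if $\ell=0$, and equal to $h_\ell^{\pm1}$ with a fair sign otherwise. Let $(B,\beta)$ be the space of sequences $b=(b_1,b_2,\dots)$ of independent letters, $\ell_n$ the level of $b_n$, and $T$ the shift.

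We recall Furstenberg's limit measures \cite[Chapter 2]{BQbook}. Consider an action of $\Gamma$ by homeomorphisms on a locally compact second countable space, and a measurable family $(\nu_b)$ of probability measures on it which is \emph{equivariant}, that is, $\nu_b=b_1\nu_{Tb}$ almost surely. Then $\nu=\int\nu_b\,d\beta(b)$ is stationary, and martingale convergence gives
\begin{equation}\label{limit}
b_1\cdots b_n\nu\longrightarrow\nu_b\qquad\text{almost surely.}
\end{equation}
Every stationary probability measure arises in this way. If $\nu$ is $\Gamma$-invariant, then $\nu_b=\nu$ almost surely.

Fix an increasing sequence of finite sets $F_k\ni e$ with $\mu_0(F_k)\geq1-2^{-k}$. For $k\geq1$, let $W_k$ be the set of products of at most $k^2$ elements of $F_k\cup\{h_j^{\pm1}:j<k\}$. This finite set only depends on $h_1,\dots,h_{k-1}$. We also set
$$S_k=\{e\}\cup h_kW_k\cup h_k^{-1}W_k,\qquad\tau_k=\min\{n:\ell_n\geq k\},\qquad u_k=b_1\cdots b_{\tau_k-1}.$$
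Observe that
\begin{equation}\label{shift}
u_k(b)=b_1u_k(Tb)\qquad\text{for all }k>\ell_1.
\end{equation}
Let $\Omega_k$ be the event that at most $k^2$ letters come strictly before time $\tau_{k+1}$, that at most one of them has level $k$, and that those of level $0$ lie in $F_k$. Set $B_k=\bigcap_{j\geq k}\Omega_j$ and $B_\infty=\bigcup_kB_k$. Deleting an initial segment of letters of level at most $k$ preserves $\Omega_k$. In particular, $TB_\infty\subseteq B_\infty$.

\begin{lemma}[Records]\label{records}
We have $\beta(B_k)\to1$. On $\Omega_k$, we have $u_k\in W_k$, $u_{k+1}\in u_kS_k$, and $b_1\cdots b_n\in u_kh_k^{\pm1}W_k$ whenever $\tau_k\leq n<\tau_{k+1}$.
\end{lemma}

\begin{proof}
A letter conditioned to have level at least $k$ has level $k$ with probability $1/(k+1)$. Therefore
$$1-\beta(\Omega_k)\leq\Big(1-\frac{\eps}{k+1}\Big)^{k^2}+\frac1{(k+1)^2}+k^22^{-k},$$
which is summable. On $\Omega_k$, either $\tau_k=\tau_{k+1}$, or $b_{\tau_k}=h_k^{\pm1}$ and all the other letters before time $\tau_{k+1}$ have level less than $k$. This gives the second assertion.
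\end{proof}

We now choose the $h_k$, together with finite sets $P_k\subseteq X$ and radii $r_k>0$. For $p\in P_k$, denote by $D_k(p)$ the closed ball of centre $p$ and radius $r_k$. We say that $p\in P_{k+1}$ \emph{realises} a map $\pi:S_k\to P_k$ if
$$\sigma D_{k+1}(p)\subseteq D_k(\pi(\sigma))\qquad\text{for every }\sigma\in S_k.$$

\begin{lemma}[Choice of the jumps]\label{choice}
One can choose $(h_k,P_k,r_k)_{k\geq1}$ so that for every $k$:
\begin{itemize}
\item[(a)] the sets $wD_k(p)$, for $(w,p)\in W_k\times P_k$, are pairwise disjoint and have diameter at most $2^{-k}$;
\item[(b)] there is a Borel map $x\mapsto[x]_k$ from $X$ to $P_k$ such that $\dist(wx,w[x]_k)\leq2^{-k}$ whenever $w\in W_k$ and $\dist(o,x)\leq k$;
\item[(c)] $\abs{S_k}=2\abs{W_k}+1$, and every map $S_k\to P_k$ is realised by at least $2^{k\abs{W_{k+1}}}$ points of $P_{k+1}$.
\end{itemize}
At each step of the construction, $h_k$ may be any sufficiently late term of a sequence satisfying (\ref{indep}) for $W=W_k$.
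\end{lemma}

\begin{proof}
Let $w\neq e$. Applying (\ref{indep}) to $W=\{e,w\}$, with $f_{1,e}$ and $f_{1,w}$ the indicator functions of two disjoint balls, we see that the fixed point set of $w$ has empty interior. By Baire's theorem, every non-empty open set contains a point with trivial stabilizer outside any given countable set. Hence, given a finite list of non-empty open sets, with repetitions allowed, we can pick one point in each so that these points have trivial stabilizers and lie in distinct orbits.

Suppose that $h_1,\dots,h_{k-1}$, and so $W_k$, are known. Cover the closed ball of centre $o$ and radius $k$ by finitely many, and at least two, non-empty open sets whose images under all elements of $W_k$ have diameter at most $2^{-k}$. If $k\geq2$, add to this list $2^{(k-1)\abs{W_k}}$ copies of each of the open sets $U_\pi$ produced at the previous step, as described below. Pick points as above, and let $P_k$ be their set. Then (b) holds. The points $wp$, for $(w,p)\in W_k\times P_k$, are distinct. So if $r_k$ is small enough, (a) holds and $D_k(p)\subseteq U_\pi$ for each point $p$ picked in a set $U_\pi$.

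Let $(a_n)$ satisfy (\ref{indep}) for $W=W_k$. If $n$ is large, the integral in (\ref{indep}) is positive for each of the finitely many ways of choosing $f$ and the $f_{s,w}$ among the indicator functions of the interiors of the $D_k(p)$. Take $h_k=a_n$ for any such $n$. As two of these balls are disjoint, the $2\abs{W_k}+1$ elements $e$, $h_k^sw$ are distinct. For every $\pi:S_k\to P_k$, the open set
$$U_\pi=\bigcap_{\sigma\in S_k}\sigma^{-1}\operatorname{int}D_k(\pi(\sigma))$$
is non-empty. The points picked in $U_\pi$ at the next step realise $\pi$, which gives (c).
\end{proof}

From now on, $\mu$ is defined by such a sequence $(h_k)$. By (a), there are Borel maps $\mathsf w_k:X\to W_k$ and $\mathsf p_k:X\to P_k$ such that
\begin{equation}\label{decode}
(\mathsf w_k(x),\mathsf p_k(x))=(w,p)\qquad\text{for all }w\in W_k,\ p\in P_k,\ x\in wD_k(p).
\end{equation}

\begin{lemma}[Prescribing the limit]\label{prescribe}
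Let $\nu\in\Stat$, and let $(N_j)$ be either the sequence $N_j=j$ or the random sequence $N_j=\tau_j-1$. For a dense set of points $x\in X$, the law of $b_1\cdots b_{N_j}x$ converges to $\nu$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Let $\kappa_j$ be the largest level among the first $N_j$ letters, with $\kappa_j=0$ if $N_j=0$. Almost surely, $\kappa_j\to\infty$. We claim that
\begin{equation}\label{spread}
\sup_{k\geq1}\beta(\kappa_j=k)=O(1/j).
\end{equation}
If $N_j=j$, then with $t=\eps/(k+1)$, this probability is at most $\frac{j\eps}{k(k+1)}(1-t)^{j-1}\leq\frac{2j}{\eps}t^2e^{-(j-1)t}$, and (\ref{spread}) follows. If $N_j=\tau_j-1$, then $\kappa_j=k$ means that $k<j$, $\ell_{\tau_k}=k$ and $\ell_{\tau_{k+1}}\geq j$. The probability is then $\frac1{k+1}\cdot\frac{k+1}j=\frac1j$.

Let $O\subseteq X$ be open and non-empty. By (a) and (b), there are $k_0$ and $p_{k_0}\in P_{k_0}$ such that $D_{k_0}(p_{k_0})\subseteq O$. We choose $x\in O$ at random. On an auxiliary probability space, let $y_{k,\sigma}$, for $k\geq k_0$ and $\sigma\in S_k\smallsetminus\{e\}$, be independent points with law $\nu$. By induction, let $p_{k+1}\in P_{k+1}$ realise the map sending $e$ to $p_k$ and every other $\sigma$ to $[y_{k,\sigma}]_k$. The balls $D_k(p_k)$ decrease to a point $x\in O$, and
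$$\sigma x\in D_k([y_{k,\sigma}]_k)\qquad\text{for all }k\geq k_0,\ \sigma\in S_k\smallsetminus\{e\}.$$

Let $A_j\subseteq B$ be the event that $\kappa_j\geq k_0$ and $b\in\Omega_{\kappa_j}$. By Lemma \ref{records} and (c), we have $\beta(A_j)\to1$, and on $A_j$ we can write $b_1\cdots b_{N_j}=u_{\kappa_j}\sigma_j$ with $u_{\kappa_j}\in W_{\kappa_j}$ and $\sigma_j\in S_{\kappa_j}\smallsetminus\{e\}$. Let $f$ be a continuous function with compact support, and set
$$\Phi_j=\int_{A_j}f\big(u_{\kappa_j}[y_{\kappa_j,\sigma_j}]_{\kappa_j}\big)\,d\beta(b).$$
By (a) and uniform continuity, $\int f(b_1\cdots b_{N_j}x)\,d\beta(b)-\Phi_j\to0$, whatever the values of the $y_{k,\sigma}$.

Denote by $\E$ the expectation over the auxiliary space. Using (b) and then (\ref{limit}), we find
$$\E\Phi_j=\int_{A_j}\int_Xf\big(u_{\kappa_j}[y]_{\kappa_j}\big)\,d\nu(y)\,d\beta(b)=\int_{A_j}(u_{\kappa_j}\nu)(f)\,d\beta(b)+o(1)\ \longrightarrow\ \nu(f).$$
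Moreover, $\Phi_j$ is a sum of independent variables indexed by $(k,\sigma)$, bounded respectively by $\norm f_\infty q_{k,\sigma}$, where $q_{k,\sigma}=\beta(A_j,\,\kappa_j=k,\,\sigma_j=\sigma)$. By (\ref{spread}), we have $\sum q_{k,\sigma}^2=O(1/j)$. Hoeffding's inequality shows that for every $t>0$, the probability that $\abs{\Phi_j-\E\Phi_j}>t$ decays exponentially in $j$. Hence $\Phi_j\to\nu(f)$ almost surely. Letting $f$ range over a countable dense set, we conclude that almost every choice of $x$ is suitable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH}]
Item (ii) is Lemma \ref{prescribe} for $N_j=j$.

\medskip
\noindent\emph{Proof of (i).} Start from any $j\geq1$ and $p_j\in P_j$. For $k\geq j$, let $p_{k+1}\in P_{k+1}$ realise the constant map with value $p_k$. On $\Omega_k$, we have
$$u_{k+1}D_{k+1}(p_{k+1})\subseteq u_kD_k(p_k),$$
and the latter set has diameter at most $2^{-k}$. For $b\in B_\infty$, these compact sets thus eventually decrease to a point $\xi(b)$, and $\xi(b)=b_1\xi(Tb)$ by (\ref{shift}). The law $\nu$ of $\xi$ is therefore stationary, with limit measures $\nu_b=\delta_{\xi(b)}$. It is ergodic, because the preimage under $\xi$ of a $\Gamma$-invariant set is $T$-invariant modulo null sets. If $\nu$ were invariant, $\xi(b)$ would almost surely be a fixed point of $\Gamma$. For large $k$, this point would lie in all the translates of $D_k(p_k)$, contradicting (a).

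Let $f\in L^\infty(\nu)$. Then $\int f(b_1\cdots b_nx)\,d\nu(x)$ is the conditional expectation of $f\circ\xi$ given the first $n$ letters, so it converges to $f(\xi(b))$. The map from $L^\infty(\nu)$ to bounded harmonic functions is thus isometric. Conversely, let $F$ be a bounded real harmonic function, and set $f=\limsup_kF\circ\mathsf w_k$. The martingale $F(b_1\cdots b_n)$ converges almost surely. By (\ref{decode}), we have $u_k=\mathsf w_k(\xi(b))$ for large $k$, so its limit is $f(\xi(b))$. Conditioning on the first letter gives $F(g)=\int f(gx)\,d\nu(x)$ for every $g\in\Gamma$. Hence $(X,\nu)$ is the Poisson boundary.

It remains to approximate a given $\nu'\in\Stat$ by measures of this type. Lemma \ref{prescribe} provides $x\in X$ such that the law of $u_jx$ tends to $\nu'$. For $j\geq\dist(o,x)$, let $\xi_j$ be the map constructed above from $p_j=[x]_j$. On $B_j$, we have $\xi_j(b)\in u_jD_j(p_j)$, and so $\dist(\xi_j(b),u_jx)\leq2^{1-j}$ by (a) and (b). As $\beta(B_j)\to1$, the law of $\xi_j$ tends to $\nu'$.

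\medskip
\noindent\emph{Proof of (iii).} Let $(Y,\eta)$ be the given stationary space. Using a countable separating family of Borel sets, we embed $Y$ equivariantly in the shift $\{0,1\}^{\N\times\Gamma}$. We may thus assume that $Y$ is this compact space. Enumerate the coordinates of $y\in Y$ as $y_1,y_2,\dots$, and set
$$\lambda_k(y)=\big((wy)_i\big)_{1\leq i\leq k,\ w\in W_{k+1}}.$$
By (a), a point of $P_{k+1}$ realises at most one map. By (c), we can therefore assign injectively, to each pair formed by a map $\pi:S_k\to P_k$ and an array $\lambda\in\{0,1\}^{\{1,\dots,k\}\times W_{k+1}}$, a point of $P_{k+1}$ realising $\pi$. We call $\lambda$ the label of this point. Define Borel maps $z_k:Y\to P_k$ as follows: $z_1$ is constant, and $z_{k+1}(y)$ is the point assigned to the map $\sigma\mapsto z_k(\sigma y)$ and the array $\lambda_k(y)$. Then $\sigma D_{k+1}(z_{k+1}(y))\subseteq D_k(z_k(\sigma y))$ for all $\sigma\in S_k$ and $y\in Y$. Taking $\sigma=u_k^{-1}u_{k+1}$, we obtain on $\Omega_k$
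$$u_{k+1}D_{k+1}\big(z_{k+1}(u_{k+1}^{-1}y)\big)\subseteq u_kD_k\big(z_k(u_k^{-1}y)\big).$$
For $b\in B_\infty$ and $y\in Y$, these sets eventually decrease to a point $\Xi(b,y)$. By (\ref{shift}),
\begin{equation}\label{Xi}
\Xi(b,b_1y)=b_1\Xi(Tb,y).
\end{equation}

The point $x=\Xi(b,y)$ determines $y$. Indeed, for large $k$, we have $\mathsf w_{k+1}(x)=u_{k+1}$, and the label of $\mathsf p_{k+1}(x)$ is $\lambda_k(u_{k+1}^{-1}y)$. The entry of index $(i,\mathsf w_{k+1}(x))$ in this label is $y_i$. Taking upper limits in $k$, we get a Borel map $\phi:X\to Y$ such that $\phi(\Xi(b,y))=y$ on $B_\infty\times Y$.

Let $\eta_b$ be the limit measures of $\eta$, and $\nu_b$ the image of $\eta_b$ under $\Xi(b,\cdot)$. This family is equivariant by (\ref{Xi}), so $\nu=\int\nu_b\,d\beta$ is stationary, and $\phi$ sends $\nu$ to $\eta$. By (\ref{Xi}) again, $\phi(b_1x)=b_1\phi(x)$ for almost every $b$ and $\nu_{Tb}$-almost every $x$. Since $b_1$ is independent of $Tb$ and takes every value in $\Gamma$, the map $\phi$ is equivariant $\nu$-almost everywhere.

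\medskip
\noindent\emph{Proof of (iv).} We use a Riesz product construction, and the freedom left in Lemma \ref{choice}. For probability measures on $X$, or on $X^2$ with the maximum distance, set $\Delta(\alpha,\alpha')=\sup\abs{\alpha(f)-\alpha'(f)}$, where $f$ ranges over the $1$-Lipschitz functions bounded by $1$. This is a complete distance defining the weak-$*$ topology. Pushing forward by an $L$-Lipschitz map, with $L\geq1$, multiplies it by at most $L$. Every $g\in G$ is $\norm{\Ad g}$-Lipschitz on $X$, so the elements of $W_k$ have a common Lipschitz constant $L_k\geq1$.

Fix a closed ball $Q\subseteq X$ disjoint from one of its $\Gamma$-translates. Set $f_1=\mathbf 1_Q/m(Q)$, and by induction
$$f_{k+1}=\frac1{c_k}\prod_{\sigma\in S_k}f_k\circ\sigma,$$
where $c_k$ is such that $m(f_{k+1})=1$. Write $m_k=f_km$. Set $C_1=\norm{f_1}_\infty$ and $C_{k+1}=2C_k^{2\abs{W_k}+1}$. The objects $f_k$, $L_k$, $C_{k+1}$ are known before $h_k$ is chosen. At that time, pick $\delta_k>0$ such that
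$$\delta_k\leq\delta_{k-1}/2,\qquad L_k\delta_k\leq2^{-k},\qquad\log(1/\delta_k)\geq C_{k+1},$$
with $\delta_0=1$. Let $h_k$ run along the sequence $(a_n)$ attached to $W_k$. By (\ref{indep}), $c_k$ tends to $1$. For any two of the elements $e,h_k^sw$, say $\sigma$ and $\sigma'$, the image $(\sigma,\sigma')m_{k+1}$ of $m_{k+1}$ under $x\mapsto(\sigma x,\sigma'x)$ tends to $m_k\otimes m_k$, as one sees by applying (\ref{indep}) to product test functions. We may therefore choose $h_k$ so that, in addition to Lemma \ref{choice},
\begin{equation}\label{riesz}
\norm{f_{k+1}}_\infty\leq C_{k+1},\qquad\Delta\big((\sigma,\sigma')m_{k+1},\,m_k\otimes m_k\big)\leq\delta_k/L_k\quad\text{for all }\sigma\neq\sigma'\in S_k.
\end{equation}

Projecting to the first coordinate, we get $\Delta(u_{k+1}m_{k+1},u_km_k)\leq\delta_k$ on $\Omega_k$. For $b\in B_\infty$, the measures $u_km_k$ thus converge to a probability measure $\nu_b$, and
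\begin{equation}\label{rate}
\Delta(\nu_b,u_km_k)\leq2\delta_k\qquad\text{for }b\in B_k.
\end{equation}
By (\ref{shift}), we have $\nu_b=b_1\nu_{Tb}$ on $B_\infty$, so $\nu=\int\nu_b\,d\beta$ is stationary. Since $\sigma\supp m_{k+1}\subseteq\supp m_k\subseteq Q$ for all $\sigma\in S_k$, the measure $\nu_b$ is carried by $u_kQ$ when $b\in B_k$. By the choice of $Q$, it is not invariant, and so neither is $\nu$.

Set $d=\dim X$ and let $b\in B_\infty$. Given a small $r>0$, define $k$ by $\delta_k\leq r^{d+1}<\delta_{k-1}$. Then $b\in B_k$, and $C_k\leq\log(1/\delta_{k-1})\leq(d+1)\log(1/r)$. Applying (\ref{rate}) to a $(1/r)$-Lipschitz bump function, we see that every ball of radius $r$ has $\nu_b$-measure at most
$$O(C_kr^d)+2\delta_k/r=O\big(r^d\log(1/r)\big).$$
Hence each $\nu_b$, and therefore $\nu$, vanishes on the Borel sets of Hausdorff dimension less than $d$.

We finally check ergodicity. Let $A\subseteq X$ be a $\Gamma$-invariant Borel set, $t>0$, and $\psi$ a bounded Lipschitz function with $\nu(\abs{\psi-\mathbf 1_A})\leq t$. Set $V(b)=\iint\abs{\psi(x)-\psi(x')}\,d\nu_b(x)\,d\nu_b(x')$. Given $j$, let $b'$ be obtained from $b$ by drawing afresh the letter in position $\tau_j+1$. As $\tau_j$ is a stopping time, $b'$ has law $\beta$. Let $\mathcal E_j$ be the event that $b,b'\in B_j$, that the old and new letters have levels less than $j$, and that they are distinct elements of $\Gamma$. The first two conditions have probability tending to $1$. Given $b$, the third has probability at least $\alpha=1-\max_g\mu(g)>0$.

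On $\mathcal E_j$, set $k=\ell_{\tau_j}\geq j$. We have $u_k(b)=u_k(b')=u_k$, and $u_{k+1}(b)=u_k\sigma$, $u_{k+1}(b')=u_k\sigma'$ for distinct $\sigma,\sigma'\in S_k$. Both products lie in $W_{k+1}$. The sequences $b$ and $b'$ have the same tail $b^*=T^{\tau_{k+1}-1}b$, which belongs to $B_{k+1}$ and satisfies $u_{k+1}(b^*)=e$. The measure $\rho=(u_k\sigma,u_k\sigma')\nu_{b^*}$ on $X^2$ has marginals $\nu_b$ and $\nu_{b'}$, and is carried by pairs of points in the same $\Gamma$-orbit. Therefore
$$\int\abs{\psi(x)-\psi(x')}\,d\rho\leq\nu_b(\abs{\psi-\mathbf 1_A})+\nu_{b'}(\abs{\psi-\mathbf 1_A}).$$
On the other hand, using successively (\ref{rate}) for $b^*$, then (\ref{riesz}), then (\ref{rate}) for $b$,
$$\Delta(\rho,\nu_b\otimes\nu_b)\leq2L_{k+1}\delta_{k+1}+\delta_k+4\delta_k\leq6\cdot2^{-j}.$$
Integrating over $\mathcal E_j$ and letting $j\to\infty$, we obtain $\alpha\int V\,d\beta\leq2t$. It follows that
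$$\int2\nu_b(A)(1-\nu_b(A))\,d\beta(b)\leq2t/\alpha+2t.$$
As $t$ is arbitrary, $\nu_b(A)\in\{0,1\}$ almost surely. This function of $b$ is $T$-invariant, hence constant, and $\nu(A)\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
Let $R$ be the amenable radical of $G$. The group $G/R$ is semisimple with trivial centre and no compact factor, and the image of $\Lambda$ in it is a lattice \cite[Lemma 6.1]{BQfv}. By \cite[Theorem 5.22]{Rag}, $G/R$ is a product of factors in each of which $\Lambda$ projects to an irreducible lattice. Since $\Gamma$ is not central, the Zariski closure of $\Ad\Gamma$ is a non-compact semisimple group. The Zariski closure of $\Ad R$ is amenable \cite[Section 4.1]{Zim}, so $\Gamma\not\subseteq R$. Hence $\Gamma$ has a non-trivial image $\Gamma'$ in one of these factors $G'$, and $\Gamma'$ satisfies $(\mathbf H)$ in $G'$. Let $\Lambda'$ be the image of $\Lambda$ in $G'$, and set $X'=G'/\Lambda'$.

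The centre $Z$ of $\Gamma'$ is finite. By Lemma \ref{mix}, the action of $\Gamma'/Z$ on $Z\backslash X'$ has the properties listed in the remark following that lemma. Choose a symmetric measure $\mu_0$ on $\Gamma$ with full support and finite entropy. Apply the proof of (i) to its image in $\Gamma'/Z$, and lift the resulting elements $h_k$ to $\Gamma$. Formula (\ref{mu}) then defines a symmetric measure $\mu$ on $\Gamma$, with full support and finite entropy, which has a non-invariant stationary probability measure on $Z\backslash X'$. The $Z$-invariant lift $\nu'$ of this measure to $X'$ is stationary and not invariant. Finally, the fibres of $X\to X'$ carry a $G$-equivariant family of probability measures $(m_y)_{y\in X'}$ \cite[Lemma 1.6]{Rag}. The measure $\int m_y\,d\nu'(y)$ is stationary, and it is not invariant since it projects to $\nu'$.
\end{proof}

\section{Proof of Theorem \ref{TORUS}}

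Write the elements of $\Gamma$ as maps $x\mapsto Ax+\theta v$, with $A\in\SL_2(\Z)$ and $v\in\Z^2$. If $b_n$ corresponds to $(A_n,v_n)$, then
\begin{equation}\label{series}
b_1\cdots b_N0=\sum_{n=0}^{N-1}\theta A_1\cdots A_nv_{n+1}.
\end{equation}
We shall make this series converge in $\T^2$. We use the supremum norm on $\R^2$ and the associated operator norm. The notation $\abs\cdot_\T$ stands for the distance to $\Z$ or to $\Z^2$.

The next lemma perturbs a real number into a rational one which is sent very close to $0$ by all the non-trivial elements of a large finite group of multipliers.

\begin{lemma}\label{arith}
Let $V$ be an $\mathbb F_2$-vector space of finite cardinality $M$, let $E\geq M$ be an integer, and let $t\in\R$. There exist an integer $Q\geq1$, a number $t'\in Q^{-1}\Z$, a morphism $\zeta:V\to(\Z/Q\Z)^\times$, and matrices $A(z)\in\SL_2(\Z)$ for $z\in V$, such that
$$\abs{t'-t}\leq2^{-2E},\qquad\abs{\zeta(z)t'}_\T\leq2^{-2E}\quad\text{for }z\neq0,$$
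and for every $z\in V$,
$$A(z)^{\pm1}\equiv\zeta(z)\,\mathrm{Id}\mod Q,\qquad\norm{A(z)^{\pm1}}\leq2^{16ME}.$$
\end{lemma}

\begin{proof}
By Bertrand's postulate, we can attach distinct primes $q_\chi\in[2^{3E},2^{4E}]$ to the $M$ characters $\chi:V\to\{\pm1\}$. Let $Q$ be their product. Choose integers $a_\chi$ with $\abs{a_\chi/q_\chi-t/M}\leq1/q_\chi$, and set $t'=\sum_\chi a_\chi/q_\chi$. Let $\zeta(z)\in[0,Q^2)$ be the integer congruent to $\chi(z)$ modulo $q_\chi^2$ for every $\chi$. Modulo $Q$, this defines a morphism. Modulo $1$, the number $\zeta(z)t'$ is equal to $\sum_\chi\chi(z)a_\chi/q_\chi$. This sum is within $M2^{-3E}\leq2^{-2E}$ of $\frac tM\sum_\chi\chi(z)$, which is $t$ if $z=0$ and $0$ otherwise. The first two estimates follow. Since $\zeta(z)^2\equiv1$ modulo $Q^2$, the matrix
$$A(z)=\begin{pmatrix}\zeta(z)&Q\\(\zeta(z)^2-1)/Q&\zeta(z)\end{pmatrix}$$
belongs to $\SL_2(\Z)$. This matrix and its inverse are congruent to $\zeta(z)\,\mathrm{Id}$ modulo $Q$, and have norm at most $Q^4\leq2^{16ME}$.
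\end{proof}

\begin{proof}[Proof of Theorem \ref{TORUS}]
For $k\geq1$, let $M_k$ be the power of $2$ in $[k^24^k,2k^24^k)$, and $V_k$ an $\mathbb F_2$-vector space of that cardinality. Starting from $R_0=1$, define integers
$$E_k=k^2\sum_{j=0}^{k-1}2^{(k+1)^2-j^2}R_j,\qquad R_k=16M_kE_k.$$
The sequence $(E_k)$ is strictly increasing, $E_1=16$, and $E_k\geq k^22^{(k+1)^2}\geq M_k$. Set $\theta_0=1/2$. Applying Lemma \ref{arith} to $(V_k,E_k,\theta_{k-1})$, we obtain by induction $Q_k$, $\theta_k$, $\zeta_k$ and matrices $A^{(k)}(z)$. The sequence $\theta_k$ has a limit $\theta$, with $\abs{\theta-\theta_k}\leq2^{1-2E_{k+1}}$ for all $k\geq0$. In particular, $\theta\notin\Z$.

We define $\mu$ as the law of a letter drawn as follows. Its level $\ell$ satisfies $\ell\geq k$ with probability $2^{-k^2}$, for every $k\geq0$. If $\ell=0$, the letter is uniform among the identity, the four translations by $\pm\theta e_1,\pm\theta e_2$, and the four matrices $\left(\begin{smallmatrix}1&\pm1\\0&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&0\\\pm1&1\end{smallmatrix}\right)$. If $\ell=k\geq1$, it is the linear map $A^{(k)}(z)^{\pm1}$, where the sign and the \emph{label} $z\in V_k$ are uniform and independent. The measure $\mu$ is symmetric, charges $e$ and generates $\Gamma$. A letter $(A,v)$ of level $k$ satisfies $\log_2\norm A\leq R_k$ and $\norm v\leq1$.

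We first check the moments. Set $s_k=\sum_{j\leq k}2^{-j^2}R_j$. Then
$$2^{-k^2}R_k=16M_kk^22^{2k+1}s_{k-1}\leq64k^42^{4k}s_{k-1},$$
so $s_k\leq65k^42^{4k}s_{k-1}$, and $R_k\leq2^{k^2}s_k\leq2^{3k^2+O(k\log k)}$ as $k\to\infty$. The series $\sum_k2^{-k^2}R_k^p$ thus converges for every $p<1/3$.

Let $b=(b_n)$ be a sequence of independent letters, with levels $\ell_n$, and set $\tau_k=\min\{n:\ell_n\geq k\}$. We claim that almost surely, the following hold for all large $k$.
\begin{itemize}
\item[(A)] $\tau_{k+1}\leq E_k$.
\item[(B)] The sum of the $R_{\ell_n}$, over the times $n<\tau_{k+1}$ such that $\ell_n<k$, is at most $E_k$.
\item[(C)] For $\tau_k\leq n<\tau_{k+1}$, the labels of the letters of level $k$ among $b_1,\dots,b_n$ have a non-zero sum in $V_k$.
\end{itemize}
Indeed, $\tau_{k+1}$ has expectation $2^{(k+1)^2}$, and for $j\leq k$, the expected number of letters of level $j$ before time $\tau_{k+1}$ is at most $2^{(k+1)^2-j^2}$. By Markov's inequality, each of (A) and (B) fails with probability at most $k^{-2}$. Conditionally on all the levels, each non-empty partial sum of labels of level $k$ is uniform in $V_k$. So (C) fails with probability at most $2^{2k+1}/M_k\leq2k^{-2}$. The claim follows from the Borel-Cantelli lemma.

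Let $k$ be large and $\tau_k\leq n<\tau_{k+1}$. The first $n$ letters have level at most $k$, and those of level $k$ are scalar modulo $Q_k$. Hence
$$A_1\cdots A_n\equiv\zeta_k(z)A'\mod Q_k,$$
where $z$ is the sum of their labels, and $A'$ is the ordered product of the linear parts of the other letters. We have $z\neq0$ by (C), $\norm{A'}\leq2^{E_k}$ by (B), and $\norm{A_1\cdots A_n}\leq2^{E_{k+1}}$ by (B) for $k+1$. As $Q_k\theta_k\in\Z$, we deduce
\begin{align*}
\abs{\theta A_1\cdots A_nv_{n+1}}_\T&\leq\abs{\theta-\theta_k}\,\norm{A_1\cdots A_n}+\abs{\zeta_k(z)\theta_k}_\T\,\norm{A'}\\
&\leq2^{1-E_{k+1}}+2^{-E_k}\leq2^{1-E_k}.
\end{align*}
By (A), there are at most $E_k$ such integers $n$. Since $\sum_kE_k2^{1-E_k}<\infty$, the sums (\ref{series}) converge almost surely to a point $\xi(b)\in\T^2$.

It follows that $\mu^n*\delta_0$ converges to the law $\nu$ of $\xi$. We have $\xi(b)=b_1\xi(Tb)$, so, as in the proof of Theorem \ref{TH}(i), the measure $\nu$ is stationary and ergodic, with limit measures $\delta_{\xi(b)}$. If it were invariant, it would be the Dirac mass at a fixed point of $\Gamma$. There is no such point, because $\theta\notin\Z$. Finally, $\theta$ is irrational: otherwise $\nu$ would be carried by the finite orbit of $0$, and a stationary measure on a finite orbit is invariant by the maximum principle.
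\end{proof}

\end{document}
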